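\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\zeroh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Cambrian lattices are trim]{A short proof that Cambrian lattices are trim}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trim lattices, left modular lattices, weak order, Cambrian lattice}

\begin{abstract}
Thomas proved that the Cambrian lattices of types $A$ and $B$ are trim, and
the result has since been extended to all types. We give a short proof which
covers all finite reflection groups at once. It starts from Reading's original
definition of a Cambrian lattice and quotes only standard facts about weak
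order. The main step is an elementary criterion under which trimness passes
from an upper interval of a lattice to the whole lattice.
\end{abstract}
\maketitle

\section{Introduction}

A finite distributive lattice has as few irreducible elements as its length
allows, and all its elements satisfy the modular law. Thomas [Th] isolated a
form of these properties which makes sense without gradedness, and called it
trimness.

Let us recall the terminology. Every lattice below is finite, with least
element $\zeroh$ and greatest element $\oneh$. We call $x$ {\it left modular}
when
\begin{equation}\label{lm}
(y\vee x)\wedge z=y\vee(x\wedge z)\qquad\text{for all } y\leq z.
\end{equation}
A {\it join-irreducible} is an element $j\neq\zeroh$ for which $j=p\vee q$
forces $j\in\{p,q\}$, and {\it meet-irreducibles} are defined dually.

\begin{definition}[{[Th]}]
A lattice is {\it trim} when, for some $n$, it has exactly $n$
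join-irreducibles, exactly $n$ meet-irreducibles, and a maximal chain
$\zeroh=x_0\lessdot\dots\lessdot x_n=\oneh$ in which every $x_i$ is left
modular.
\end{definition}

The principal ungraded examples are Reading's Cambrian lattices [R1], which
include the Tamari lattices. Their trimness in types $A$ and $B$ is
[Th, Theorems 8 and 9]. The proof there lists the irreducibles in type $B$,
analyzes inversion sets in rank two, and constructs an interpolating
EL-labelling. Type $A$ then follows from a theorem on intervals of trim
lattices.

Trimness in all types [Th, Conjecture 1] was established for Weyl groups by
Ingalls and Thomas [IT], using quiver representations, and in general by
M\"uhle [Mu], using sortable elements and semidistributivity. Thomas and
Williams [TW] later showed that a semidistributive lattice is trim as soon as
its length equals its number of irreducibles of each kind, and Segovia [Se]
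has given a short proof of this. To apply it to a Cambrian lattice one must
still prove semidistributivity, count the irreducibles, and exhibit a chain of
that length. For a general reflection group, the last two are supplied by the
theory of sortable elements [R2, RS].

In this paper we prove directly from the definition that all Cambrian lattices
are trim, as are their intervals and the quotients of those intervals
(Theorem 2). The proof uses no sortable elements, semidistributivity,
edge-labellings or representation theory, and no result of [Th]. It rests on a
criterion for passing from $[a,\oneh]$ to the whole lattice (Theorem 1), and on
two properties of the Cambrian congruence (Lemmas 1 and 2), all proved here.

The closest earlier argument is M\"uhle's, and we follow it in using Reading's
induction on rank and length. The splitting of a trim lattice into a lower and
an upper interval is studied in [TW] and [DW]. Lemmas 1 and 2 are known: they
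follow from Reading's recursively defined projection onto sortable elements
[R2, Section 3], together with his theorem that its fibres are the Cambrian
classes [R2, Theorem 1.4]. Our contribution consists of the direct proofs of
these lemmas, and the observation that a single homomorphism, projection to a
parabolic subgroup, gives left modularity and both counts of irreducibles.

\section{Trim Lattices}

\begin{theorem}
Let $a$ and $b$ be elements of a lattice $L$ such that
\begin{enumerate}
\item[(i)] $a\wedge b=\zeroh$;
\item[(ii)] every $x\in L$ satisfies $x\geq a$ or $x\leq b$;
\item[(iii)] $(x\vee y)\wedge b=(x\wedge b)\vee(y\wedge b)$ for all $x,y\in L$.
\end{enumerate}
If the interval $K=[a,\oneh]$ is trim, then so is $L$.
\end{theorem}

\begin{proof}
We may assume $a\neq\zeroh$. By (i) and (iii),
\begin{equation}\label{back}
(y\vee a)\wedge b=y\qquad\text{for all } y\leq b.
\end{equation}
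Let $a=x_0\lessdot\dots\lessdot x_n=\oneh$ be a chain witnessing the trimness
of $K$. By (i) and (ii), the only element strictly below $a$ is $\zeroh$, so
adding $\zeroh$ gives a maximal chain of length $n+1$ in $L$.

{\it Left modularity.} The element $\zeroh$ is left modular. Let $x=x_i$, and
let $y\leq z$ in $L$. Apply (\ref{lm}) in $K$ to the pair
$y\vee a\leq z\vee a$. Since $a\leq x$, the result simplifies to
$$(y\vee x)\wedge(z\vee a)=y\vee\bigl(x\wedge(z\vee a)\bigr).$$
If $z\geq a$, this is already (\ref{lm}). Otherwise $y\leq z\leq b$, and taking
the meet of both sides with $b$ gives (\ref{lm}), by (iii) and (\ref{back}).

{\it Meet-irreducibles.} A meet-irreducible $y$ of $L$ which lies in $K$ is
meet-irreducible in $K$. If it does not lie in $K$, then $y\leq b$ and
$y\neq y\vee a$, so (\ref{back}) forces $y=b$. Thus $L$ has at most $n+1$
meet-irreducibles.

{\it Join-irreducibles.} Let $j\neq a$ be join-irreducible in $L$. We claim
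that $k=j\vee a$ is join-irreducible in $K$. This is clear if $j\in K$, so
suppose $j\leq b$. Then $k\wedge b=j\neq\zeroh$, so $k\neq a$. If $k=p\vee q$
with $p,q\in K$, then $j=(p\wedge b)\vee(q\wedge b)$. Hence $j=p\wedge b$, say,
and then $p\geq j\vee a=k$. This proves the claim.

Moreover, $k$ determines $j$. If $j\in K$, then $k$ is join-irreducible in $L$,
and $j=k$. If $j\notin K$, then $k$ is the join of the strictly smaller
elements $j$ and $a$, and $j=k\wedge b$. Counting $a$ as well, $L$ has at most
$n+1$ join-irreducibles.

Both bounds are attained, because at each of the $n+1$ steps of our chain the
set of join-irreducibles below the current element grows strictly, and the set
of meet-irreducibles above it shrinks strictly.
\end{proof}

\section{Cambrian Lattices}

Let $W$ be a finite reflection group, with simple reflections $S$, identity
$e$, length function $\ell$ and longest element $w_0$. Write $m(s,t)$ for the
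order of $st$, and $I(x)$ for the set of reflections $t$ with
$\ell(tx)<\ell(x)$. We regard $W$ as a lattice under {\it weak order}, in which
$x\leq y$ means $I(x)\subseteq I(y)$. We need the following standard facts;
see [BB, Chapters 2 and 3], or the review which opens [R2, Section 2].

\begin{proposition}
{\rm(a)} For $J\subseteq S$, the subgroup $W_J$ generated by $J$, with its own
weak order, is the interval $[e,w_0(J)]$, where $w_0(J)=\bigvee J$. For
distinct $s,t\in S$, the join $s\vee t$ is $sts\cdots=tst\cdots$, with $m(s,t)$
letters.

{\rm(b)} The map $x\mapsto x_J=x\wedge w_0(J)$ is a lattice homomorphism from
$W$ to $W_J$.

{\rm(c)} For $s\in S$, the lattice $W$ is the disjoint union of the intervals
$W^-=[e,sw_0]$ and $W^+=[s,w_0]$, and $x\mapsto sx$ is an isomorphism from
$W^-$ to $W^+$. If $x\in W^-$ is covered by $y\in W^+$, then $y=sx$.
\end{proposition}

(In (b), meets are obviously preserved. Joins are preserved because
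$I(x_J)=I(x)\cap W_J$, so the map commutes with complementation of inversion
sets, which reverses the order in both $W$ and $W_J$.)

For distinct $s,t\in S$, put
$$p(t,s)=s(s\vee t)=tst\cdots\qquad(m(s,t)-1\text{ letters}).$$
The Coxeter diagram $G$ has vertex set $S$, with $s$ and $t$ adjacent when
$m(s,t)\geq3$. It is a forest, so if $S\neq\emptyset$, every orientation of $G$
has a {\it source}, that is, a vertex with no incoming edge.

\begin{definition}[{[R1]}]
Let $\bar G$ be an orientation of $G$. The {\it Cambrian congruence} $\equiv$
is the smallest lattice congruence on $W$ such that $t\equiv p(t,s)$ for every
edge $s\to t$ of $\bar G$. The {\it Cambrian lattice} $C(\bar G)$ is
$W/{\equiv}$.
\end{definition}

In types $A$ and $B$ these are the lattices treated in [Th], where Reading's
description of them by pattern avoidance is used.

\begin{example}
In type $A_2$, weak order is a hexagon, with sides $e<s<st<w_0$ and
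$e<t<ts<w_0$. Take $a=s$ and $b=ts$. Conditions (i) and (ii) of Theorem 1 hold,
but (iii) fails for $x=s$ and $y=t$, when it reads $ts=t$. This is precisely
the relation imposed by the edge $s\to t$. In the quotient, a pentagon, all
three conditions hold.
\end{example}

\subsection*{Trimness of Cambrian lattices}
By a {\it quotient} of a lattice we mean a homomorphic image of it. Allowing
quotients in the next statement means that we only ever have to show that
elements of $W$ are congruent, and never that they are not.

\begin{theorem}
Every quotient of an interval of $C(\bar G)$ is trim. In particular, the
Cambrian lattices of types $A$ and $B$, and of every other finite type, are
trim.
\end{theorem}

\begin{proof}
If $S$ is empty, there is nothing to prove. Otherwise, fix a source $s$ of
$\bar G$, put $J=S\setminus\{s\}$, and call the intervals $W^-$ and $W^+$ of
Proposition 1(c) the two {\it halves} of $W$. Note that $W_J\subseteq W^-$ and
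$s_J=e$. We prove one lemma about each half, and then argue by induction.

\begin{lemma}
If $x\in W^-$, then $x\equiv x_J$.
\end{lemma}

\begin{proof}
For every $t\in J$ we have $p(t,s)\equiv t$: this is a defining relation if $t$
is adjacent to $s$, and an equality if not. The join in $W^+$ of the elements
$s\vee t$, for $t\in J$, is $w_0$. Transporting this to $W^-$, we obtain
$$sw_0=\bigvee_{t\in J}p(t,s)\equiv\bigvee_{t\in J}t=w_0(J).$$
Now take the meet of both sides with $x$.
\end{proof}

Let $\bar G'$ be obtained from $\bar G$ by reversing the edges at $s$, and let
$\equiv'$ be its Cambrian congruence.

\begin{lemma}
If $x,y\in W^-$ and $x\equiv' y$, then $sx\equiv sy$.
\end{lemma}

\begin{proof}
Define $f\colon W\to W^+$ by $f(x)=s(x\wedge sw_0)$. This map preserves meets,
and on $W^-$ it is the isomorphism $x\mapsto sx$. We claim that
\begin{equation}\label{upper}
f(x)\equiv s\vee x_J\qquad\text{for all } x\in W^+.
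\end{equation}
Indeed, $v=x\wedge sw_0$ is the largest element of $W^-$ below $x$. Choose $v'$
with $v\lessdot v'\leq x$. Then $v'\in W^+$, so $v'=s\vee v$, and also
$v'=sv=f(x)$ by Proposition 1(c). Lemma 1 gives $v\equiv v_J=x_J$, and
(\ref{upper}) follows.

Write $x\sim y$ when
\begin{center}
$x$ and $y$ lie in the same half,\qquad $x_J\equiv y_J$,\qquad and\qquad
$f(x)\equiv f(y)$.
\end{center}
By (\ref{upper}), the third condition follows from the second when
$x,y\in W^+$. It suffices to show that $\sim$ is a lattice congruence which
includes the defining relations of $\equiv'$.

The first two conditions each define a congruence, by Proposition 1. The third
is preserved on taking meets with any $z$, since $f$ preserves meets. So
suppose $x\sim y$, and consider $x\vee z$ and $y\vee z$. If they lie in $W^+$,
the third condition is automatic. If they lie in $W^-$, then so do $x$, $y$ and
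$z$, and there $f$ preserves joins. Thus $\sim$ is a congruence.

An edge $t\to s$ of $\bar G'$ identifies $s$ with $p(s,t)$. Both elements lie
in $W^+$. Both are below $s\vee t$ and not above $t$, and $(s\vee t)_J=t$, so
both project to $e$ in $W_J$. Hence $s\sim p(s,t)$.

Any other edge of $\bar G'$ is also an edge of $\bar G$, and so identifies two
elements $x,y\in W_J$ with $x\equiv y$. The elements $s\vee x$ and $s\vee y$
lie in $W^+$ and project to $x$ and $y$, so $s\vee x\sim s\vee y$. Taking meets
with $w_0(J)$ gives $x\sim y$.
\end{proof}

We return to the theorem. For $u\leq w$ in $W$, let $[u,w]_{\bar G}$ be the
image of $[u,w]$ in $C(\bar G)$. This is the whole interval between the classes
of $u$ and $w$, since any $x$ whose class lies between them is congruent to
$(x\vee u)\wedge w$. Every interval of $C(\bar G)$ has this form. Let $L$ be a
quotient of $[u,w]_{\bar G}$. We show that $L$ is trim by induction on
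$|S|+\ell(w)$, for all $W$, $\bar G$ and $u$ simultaneously.

{\it Case 1: $w\in W^-$.} By Lemma 1, $[u,w]_{\bar G}=[u_J,w_J]_{\bar G}$. Let
$\bar H$ be $\bar G$ with $s$ deleted. The restriction of $\equiv$ to $W_J$ is
a congruence which includes the defining relations for $\bar H$. So $L$ is a
quotient of $[u_J,w_J]_{\bar H}$, and is trim by induction.

{\it Case 2: $u\in W^+$.} By Lemma 2, the isomorphism $x\mapsto sx$ from
$[su,sw]$ to $[u,w]$ exhibits $[u,w]_{\bar G}$, and hence $L$, as a quotient of
$[su,sw]_{\bar G'}$. Since $\ell(sw)<\ell(w)$, induction applies again.

{\it Case 3: $u\in W^-$ and $w\in W^+$.} By Lemma 1 we may replace $u$ by
$u_J$, and so assume $u\in W_J$. Let $\eta\colon[u,w]\to L$ be the quotient
map, and set
$$a=\eta(u\vee s),\qquad b=\eta(w_J).$$
The interval $[a,\oneh]$ of $L$ is a quotient of $[u\vee s,w]_{\bar G}$, so it
is trim by Case 2. We check the conditions of Theorem 1. For $x\in[u,w]$ we
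have
$$\eta(x)\wedge b=\eta(x\wedge w_J)=\eta(x_J).$$
Thus (iii) follows from Proposition 1(b), and (i) follows from
$(u\vee s)_J=u$. For (ii), if $x\in W^+$ then $\eta(x)\geq a$, while if
$x\in W^-$ then $\eta(x)=\eta(x_J)\leq b$ by Lemma 1. Therefore $L$ is trim.
\end{proof}

\begin{remark}
If one starts, as M\"uhle does, from the sortable elements of [R2, RS], then
Lemmas 1 and 2 can be omitted, and $W$ may be any Coxeter group of finite rank.
Let $s$ be the first letter of a Coxeter element $c$, and let
$J=S\setminus\{s\}$. The facts required from [RS] are these.
\begin{itemize}
\item An element $x\geq s$ is $c$-sortable exactly when $sx$ is
$scs$-sortable. An element $x\not\geq s$ is $c$-sortable exactly when it is an
$sc$-sortable element of $W_J$.
\item The $c$-sortable elements are closed under meets and existing joins.
\item The map sending $x$ to the largest element $x_J$ of $W_J$ below it
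preserves sortability and existing joins.
\end{itemize}
Let $L$ consist of the $c$-sortable elements between two $c$-sortable elements
$u\leq w$. If $w\not\geq s$ or $u\geq s$, the first fact reduces the rank or
the length. Otherwise, Theorem 1 applies with $a=u\vee s$ and $b=w_J$, just as
in Case 3. This recovers M\"uhle's theorem that closed intervals in Cambrian
semilattices are trim [Mu, Theorem 1.1].
\end{remark}

\end{document}
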